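\documentclass[letterpaper,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{The Cost of Imperfectly Shared Randomness \\ in Source Coding with Uncertain Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compression when the encoder's prior $P$ and the decoder's prior $Q$ agree only within a factor $2^\Delta$, and the terminals observe correlated sources $X$ and $Y$ in place of common randomness. For $\rho$-correlated bits, Canonne, Guruswami, Meka and Sudan achieved an expected length of about $(H(P)+2\Delta)/(1-h(\frac{1-\rho}{2}))$, regardless of the number of possible messages. We reduce this to $(H(P)+\Delta)/\rho^2$, and for a general finite source to $(H(P)+\Delta)/s^*$, where $s^*$ is the strong data processing constant. We then prove a matching converse, which shows that the multiplicative overhead cannot be removed. The converse holds for all encoders if the inequality $Q\le 2^\Delta P$ is allowed to fail on a set of arbitrarily small positive probability. If no such set is allowed, it holds for all encoders that ignore the entries of $P$ below an arbitrarily small threshold. In both settings the optimal length at error probability $\delta$ is asymptotic to $(1-\delta)(H(P)+\Delta)/s^*$. For correlated bits, interaction does not reduce it.
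\end{abstract}

\section{Introduction}

An encoder holds a distribution $P$ on $\{1,\ldots,N\}$ and a message drawn from it. A decoder must recover the message, but in place of $P$ it holds a distribution $Q$ that agrees with $P$ within a factor $2^\Delta$. Neither terminal knows the other's distribution. The set of conceivable messages is vast compared with the set of likely ones, so we want an expected length that is close to $H(P)$ and does not grow with $N$.

The problem was introduced by Juba, Kalai, Khanna and Sudan \cite{jkks}, who showed that $H(P)+2\Delta+O(1)$ bits suffice when the terminals have common randomness. Braverman and Juba \cite{bj} showed that $2\Delta$ can be replaced by $\Delta$ when a small error probability is allowed, and gave nearly matching lower bounds. Without common randomness, the schemes of Haramaty and Sudan \cite{hs} and Golowich \cite{golowich} have lengths that grow slowly with $N$.

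Terminals that disagree about the prior can hardly be expected to agree perfectly on a long random string. Canonne, Guruswami, Meka and Sudan \cite{cgms} therefore gave them two strings of uniform bits with correlation $\rho$ in each position. They proved that an expected length of
\begin{equation}
\label{eq:cgms}
\frac{1+\epsilon}{1-h\left(\frac{1-\rho}{2}\right)}\,\bigl(H(P)+2\Delta+c\bigr)
\end{equation}
suffices for error probability $\delta$. Here $h$ is the binary entropy function and $c$ depends only on $\epsilon$, $\delta$ and $\rho$. The dependence on $N$ has disappeared, but the entropy is now multiplied by a constant greater than one. Is such a factor necessary, and what is its best value? To our knowledge \eqref{eq:cgms} has not been improved, and no lower bound with a factor greater than one has been given.

We show that the factor $1/\rho^2$ is achievable. For a general source $P_{XY}$ the factor is $1/s^*$, where $s^*$ is the strong data processing constant of Ahlswede and G\'acs \cite{ag,agkn}. We also show that this factor is optimal, under either of two conditions. The first is that the promise $Q\le 2^\Delta P$ may fail on a set of $Q$-probability $\eta$, for some $\eta>0$. The second is that the promise is exact, but the encoder does not examine other messages of probability below $\tau$, for some $\tau>0$. The encoders of \cite{jkks} and \cite{cgms} that allow a small error, and ours, examine no other message at all. The bound depends on neither $\eta$ nor $\tau$. We do not settle the case of an exact promise together with an unrestricted encoder. The same bound in that case would also resolve the question of Haramaty and Sudan on deterministic compression.

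Our scheme keeps the noisy dictionary of \cite{cgms}, but quantizes a dictionary word before sending it. The quantizer is the one used by Ahlswede and Csisz\'ar \cite{ac86} for testing against independence. For the converse we color the encoder's inputs by the statistics of its output. Ramsey's theorem yields many inputs of one color that carry different messages and are all compatible with a single $Q$. The decoder can distinguish these inputs only through the correlation between the sources, and strong data processing limits what it learns in this way.

Shifted priors were used in \cite{hs}, following Linial \cite{linial}, to rule out deterministic encoders that see only the likeliest messages. The device of applying Ramsey's theorem to quantized output probabilities appears in the work of Alon, Livni, Malliaris and Moran \cite{almm} on private learning. The constants $s^*$ and $\rho^2$ are known to govern common randomness generation \cite{ac98,gr,lcv} and the estimation of correlations \cite{hlps}. Those results do not by themselves bound our problem, in which the terminals need not agree on any random string.

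Section \ref{sect:def} describes the model and Section \ref{sect:props} collects the facts about $s^*$ that we need. The converse is proved in Section \ref{sect:converse}. Section \ref{sect:scheme} contains the scheme, the resulting formula for the optimal length, and a comparison with \eqref{eq:cgms}. Section \ref{sect:inter} treats interaction, and Section \ref{sect:det} discusses the remaining case.

\section{Definitions}
\label{sect:def}

Logarithms are binary, $[N]=\{1,\ldots,N\}$ and $[x]^+=\max(x,0)$. We write $D(\cdot\|\cdot)$ for relative entropy and $d(\alpha\|\omega)$ for the relative entropy between Bernoulli distributions with parameters $\alpha$ and $\omega$. The notation $U-X-Y$ indicates a Markov chain.

The \emph{source} $P_{XY}$ is a fixed distribution on a finite set $\mathcal{X}\times\mathcal{Y}$, under which $X$ and $Y$ are not independent. The encoder observes $\bX$ and the decoder observes $\bY$, where $(\bX,\bY)$ consists of i.i.d.\ samples from $P_{XY}$, independent of the message. A protocol may use any finite number of samples. The \emph{binary source with correlation} $\rho\in(0,1]$ has $X$ and $Y$ uniform on $\{-1,1\}$ and $\E[XY]=\rho$.

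A \emph{protocol} on $[N]$ is a finite binary tree in which each internal node belongs to one of the terminals. The encoder's input is $(P,m)$ and the decoder's input is $Q$. At each node, its owner sends a bit whose distribution depends on the node and on the owner's input and samples. Thus private randomness is allowed. The leaf reached is the \emph{transcript} $\Pi$, and $|\Pi|$ is its depth. The decoder then draws an estimate $\hat m$ from a distribution depending on $(Q,\bY,\Pi)$. The protocol is \emph{one-way} if every internal node belongs to the encoder. The leaves form a prefix code, so
\begin{equation}
\label{eq:kraft}
H(\Pi)\le \E|\Pi|.
\end{equation}
The encoder's \emph{strategy} on a given input is the collection of its bit distributions, as functions of the node and of $\bX$.

\begin{definition}
A pair $(P,Q)$ of distributions on $[N]$ is $(R,\Delta,\eta)$-\emph{admissible} if $H(P)\le R$,
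\[
P(m)\le 2^\Delta Q(m)\ \text{ for all } m,
\qquad\text{and}\qquad
Q\bigl(\{m: Q(m)>2^\Delta P(m)\}\bigr)\le\eta .
\]
\end{definition}

The case $\eta=0$ is the promise of \cite{jkks,cgms}. The case $\eta=1$ asks only that the decoder not underestimate any message by more than a factor $2^\Delta$.

A protocol has \emph{error} $\delta$ and \emph{length} $\ell$ if $\PP(\hat m\ne m)\le\delta$ and $\E|\Pi|\le\ell$ for every admissible pair, where $m$ is drawn from $P$. We define
\[
\ell_\eta(R,\Delta,\delta)=\sup_{N}\ \inf\bigl\{\ell:\text{some one-way protocol on $[N]$ has error $\delta$ and length $\ell$}\bigr\}.
\]

\begin{definition}
A protocol is $\tau$-\emph{local} if the encoder's strategy on $(P,m)$ is determined by $m$, $P(m)$ and the set $\{(m',P(m')):P(m')\ge\tau\}$. We define $\ell_0^{\tau}(R,\Delta,\delta)$ like $\ell_0(R,\Delta,\delta)$, with the infimum restricted to $\tau$-local protocols.
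\end{definition}

Locality places no restriction on the decoder. The numbers $\eta$ and $\tau$ may depend in any way on $R$, $\Delta$, $\delta$ and the source, but not on $N$.

\begin{definition}
The \emph{strong data processing constant} of the source is
\[
s^*=\sup \frac{I(U;Y)}{I(U;X)},
\]
where the supremum is over finite-valued $U$ with $U-X-Y$ and $I(U;X)>0$.
\end{definition}

By data processing and the choice $U=X$, we have $0<s^*\le1$.

\section{Properties of $s^*$}
\label{sect:props}

Both properties below are known \cite{ag,agkn}. We include their short proofs.

\begin{property}
\label{prop:tensor}
If $W$ is finite-valued and $W-\bX-\bY$, then $I(W;\bY)\le s^*I(W;\bX)$.
\end{property}
\begin{IEEEproof}
Put $U_i=(W,X^{i-1})$. Since the samples are i.i.d., we have $Y^{i-1}-U_i-Y_i$ and $U_i-X_i-Y_i$. Hence
\[
I(W;\bY)=\sum_i I(W,Y^{i-1};Y_i)\le\sum_i I(U_i;Y_i)\le s^*\sum_i I(U_i;X_i)=s^*I(W;\bX).
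\]
\end{IEEEproof}

\begin{property}
\label{prop:binary}
The binary source with correlation $\rho$ has $s^*=\rho^2$. For $0<\rho<1$ this is strictly larger than $1-h(\frac{1-\rho}{2})$.
\end{property}
\begin{IEEEproof}
For $|\theta|\le1$ let
\[
\phi(\theta)=1-h\Bigl(\frac{1-\theta}{2}\Bigr)=\frac{1}{\ln 2}\sum_{k\ge1}\frac{\theta^{2k}}{2k(2k-1)}.
\]
If $U-X-Y$ and $\Theta=\E[X|U]$, then $I(U;X)=\E\phi(\Theta)$ and $I(U;Y)=\E\phi(\rho\Theta)$. The series shows that $\phi(\rho\theta)\le\rho^2\phi(\theta)$, so $s^*\le\rho^2$. If $U$ is a uniform bit with correlation $\theta$ with $X$, the ratio is $\phi(\rho\theta)/\phi(\theta)$, which tends to $\rho^2$ as $\theta\to0$. Finally, $\phi(\rho)<\rho^2\phi(1)=\rho^2$ when $0<\rho<1$.
\end{IEEEproof}

\section{Bounding the Expected Length}
\label{sect:converse}

Our plan is to compare a protocol with the same protocol run on independent samples. For fixed inputs, let $P_{\Pi\bY}$ be the joint law of the transcript and the decoder's samples. Let $P^0_{\Pi\bY}$ be their law when $\bX$ and $\bY$ keep their marginals but are made independent. Call the protocol $s$-\emph{contracting} if, for all inputs,
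\begin{equation}
\label{eq:contract}
D(P_{\Pi\bY}\|P^0_{\Pi\bY})\le s\,\E|\Pi| .
\end{equation}
For a one-way protocol the left side equals $I(\Pi;\bY)$. By Property \ref{prop:tensor} and \eqref{eq:kraft}, every one-way protocol is therefore $s^*$-contracting.

We need inputs on which the protocol almost always fails when the samples are independent. They come from the following auxiliary problem. Fix positive integers $K,L,M$ with $M\ge K+L-1$, and a distribution $p$ on $\{0,\ldots,K-1\}$. In the \emph{window problem} on $[N]$, the decoder holds an increasing tuple $\bb=(b_0,\ldots,b_{M-1})$ of elements of $[N]$. The encoder holds an index $j$ drawn from $p$, and one of the $L$ windows
\[
\bb^t=(b_t,\ldots,b_{t+K-1}),\qquad 0\le t<L .
\]
Neither terminal is told $t$, and the decoder must output $b_{t+j}$. Error and length are averaged over $j$ and maximized over $\bb$ and $t$.

We use the finite Ramsey theorem \cite{ramsey}: for all $K\le M$ and $C$ there is an $N$ such that, in every $C$-coloring of the $K$-subsets of $[N]$, some $M$-subset has all its $K$-subsets of one color.

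\begin{lemma}
\label{lem:window}
Given $K,L,M,p$ and $\ell,\epsilon>0$, there is an $N$ with the following property. If an $s$-contracting protocol solves the window problem on $[N]$ with error $\delta$ and length $\ell$, then
\[
s\ell\ge(1-\delta-\epsilon)\log L-2 .
\]
\end{lemma}
\begin{IEEEproof}
Let $\Lambda=\lceil\ell/\epsilon\rceil$, and call a leaf \emph{short} if its depth is at most $\Lambda$. There are at most $2^\Lambda$ short leaves.

When the inputs are $(\ba,j)$ and $\bb$ and the samples are $\bx$ and $\by$, the probability of reaching the leaf $\pi$ factors as
\[
A_{\ba,j}(\pi,\bx)\,B_{\bb}(\pi,\by).
\]
The first factor is the product of the probabilities of the encoder's bits along $\pi$, and the second is the corresponding product for the decoder. Put $\bar A_{\ba,j}(\pi)=\E A_{\ba,j}(\pi,\bX)$ and $\bar B_{\bb}(\pi)=\E B_{\bb}(\pi,\bY)$. These numbers lie in $[0,1]$, and their product is the probability of $\pi$ under independent samples.

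Color each increasing $K$-tuple $\ba$ by the array of integers
\[
\bigl\lfloor 2^\Lambda\bar A_{\ba,j}(\pi)\bigr\rfloor,\qquad 0\le j<K,\quad \pi\text{ short}.
\]
The number of colors is at most $(2^\Lambda+1)^{K2^\Lambda}$, which depends on neither $N$ nor the protocol. Choose $N$ by Ramsey's theorem. We obtain a tuple $\bb$ whose windows all have the same color, so that
\begin{equation}
\label{eq:same}
\bar A_{\bb^t,j}(\pi)\le\bar A_{\bb^0,j}(\pi)+2^{-\Lambda}
\qquad\text{for all $t$, $j$ and short $\pi$.}
\end{equation}

Fix this $\bb$, and let $G(\cdot\,|\pi,\by)$ be the distribution of the decoder's estimate. For the encoder input $(\bb^t,j)$, consider the event that $\Pi$ is short and the estimate equals $b_{t+j}$. Let $\alpha_{t,j}$ be its probability under the true source, and $\omega_{t,j}$ its probability under independent samples. Let $\alpha$ and $\omega$ be the averages of these numbers with weights $p(j)/L$. By Markov's inequality,
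\begin{equation}
\label{eq:alpha}
\alpha\ge1-\delta-\ell/\Lambda\ge1-\delta-\epsilon .
\end{equation}
For fixed $j$ the messages $b_{t+j}$, $0\le t<L$, are distinct, so $\sum_t G(b_{t+j}|\pi,\by)\le1$. Together with \eqref{eq:same} this gives
\begin{align*}
\sum_{t=0}^{L-1}\omega_{t,j}
&=\sum_{\pi\text{ short}}\ \sum_{t=0}^{L-1}\bar A_{\bb^t,j}(\pi)\,\E\bigl[B_{\bb}(\pi,\bY)\,G(b_{t+j}|\pi,\bY)\bigr]\\
&\le\sum_{\pi\text{ short}}\bigl(\bar A_{\bb^0,j}(\pi)+2^{-\Lambda}\bigr)\bar B_{\bb}(\pi)\ \le\ 2 .
\end{align*}
Hence $\omega\le2/L$.

The estimate is produced from $(\Pi,\bY)$ by the same kernel under both laws. By data processing and \eqref{eq:contract}, $d(\alpha_{t,j}\|\omega_{t,j})$ is at most $s$ times the expected length on the input $(\bb^t,j)$. Averaging, and using the joint convexity of $d$, we get
\[
s\ell\ \ge\ d(\alpha\|\omega)\ \ge\ \alpha\log\frac1\omega-1\ \ge\ \alpha\log L-2 .
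\]
The lemma now follows from \eqref{eq:alpha}.
\end{IEEEproof}

To embed the window problem in ours, we need a prior of entropy at most $R$ that has about $2^{R+\Delta}$ translates, all close to a single prior. The next lemma is proved in the Appendix.

\begin{lemma}
\label{lem:priors}
Let $R\ge6$, $\Delta>0$ and $L=\lceil\min(\Delta,1)\,2^{R+\Delta-9}\rceil$. For every $\beta>0$ there are integers $K$ and $M\ge K+L-1$, and positive distributions $p$ and $q$ on $\mathbb{Z}_M$, such that
\begin{enumerate}
\item $H(p)\le R$;
\item $2^{-\Delta}q(i)\le p(i-t)\le2^\Delta q(i)$ for all $i\in\mathbb{Z}_M$ and $0\le t<L$;
\item $p$ has total mass less than $\beta$ outside $\{0,\ldots,K-1\}$.
\end{enumerate}
\end{lemma}

Combining the two lemmas gives the converse.

\begin{theorem}
\label{thm:converse}
Let $R\ge7$, $\Delta>0$ and $0<\delta<1$. For every $\eta>0$ and every $\tau>0$, both $\ell_\eta(R,\Delta,\delta)$ and $\ell_0^\tau(R,\Delta,\delta)$ are at least
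\begin{equation}
\label{eq:converse}
\frac{(1-\delta)\bigl(R+\Delta-[\log(1/\Delta)]^+\bigr)-14}{s^*}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Apply Lemma \ref{lem:priors} with $R-1$ in place of $R$, with $\Delta'=\max(\Delta/2,\Delta-1)<\Delta$ in place of $\Delta$, and with a small $\beta\in(0,1)$. The resulting $L$ does not depend on $\beta$. Since $\Delta'\ge\Delta-1$ and $\min(\Delta',1)\ge\frac12\min(\Delta,1)$,
\begin{equation}
\label{eq:logL}
\log L\ge R+\Delta-[\log(1/\Delta)]^+-12 .
\end{equation}
Let $p'$ be $p$ conditioned on $\{0,\ldots,K-1\}$. For increasing tuples $\bb$ and $\ba$ in $[N]$, of lengths $M$ and $K$, define distributions on $[N]$ by
\[
Q_{\bb}(b_i)=q(i),\qquad P_{\bb,t}(b_i)=p(i-t),\qquad P'_{\ba}(a_j)=p'(j),
\]
with probability zero elsewhere. We show that in both settings a protocol with error $\delta$ and length $\ell$ gives a protocol for the window problem with index distribution $p'$, error $\delta/(1-\beta)$ and length $\ell/(1-\beta)$.

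\emph{Case 1: $\eta>0$.} The encoder uses the input $(P'_{\ba},a_j)$ and the decoder uses $Q_{\bb}$. It suffices to check that $(P'_{\bb^t},Q_{\bb})$ is $(R,\Delta,\eta)$-admissible when $\beta$ is small. By concavity of entropy, $H(p')\le H(p)/(1-\beta)\le R$. Next,
\[
P'_{\bb^t}\le\frac{P_{\bb,t}}{1-\beta}\le\frac{2^{\Delta'}}{1-\beta}\,Q_{\bb}\le2^\Delta Q_{\bb}.
\]
On the window $\bb^t$ we have $Q_{\bb}\le2^{\Delta'}P_{\bb,t}\le2^\Delta P'_{\bb^t}$. The complement of the window has $Q_{\bb}$-probability at most $2^{\Delta'}\beta\le\eta$.

\emph{Case 2: $\eta=0$ and the protocol is $\tau$-local.} The pair $(P_{\bb,t},Q_{\bb})$ is $(R,\Delta,0)$-admissible. Take $\beta\le\tau$. Every message outside the window $\ba=\bb^t$ then has $P_{\bb,t}$-probability less than $\tau$. The encoder's strategy on $(P_{\bb,t},a_j)$ is thus determined by $a_j$, $p(j)$ and $\{(a_i,p(i)):0\le i<K,\ p(i)\ge\tau\}$, and hence by $(\ba,j)$ alone. In the window problem the encoder uses this strategy, and an arbitrary one if $\ba$ never occurs as a window. The decoder uses $Q_{\bb}$. Conditioning the message to lie in the window multiplies the error and the expected length by at most $1/(1-\beta)$.

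If the optimal length in question is infinite there is nothing to prove. Otherwise let $\ell$ be any larger number. A protocol with error $\delta$ and length $\ell$ then exists for every $N$, and Lemma \ref{lem:window} gives
\[
\frac{s^*\ell}{1-\beta}\ge\Bigl(1-\frac{\delta}{1-\beta}-\epsilon\Bigr)\log L-2 .
\]
Letting $\epsilon$ and $\beta$ tend to zero and using \eqref{eq:logL} completes the proof.
\end{IEEEproof}

\section{Optimal Lengths for One-Way Coding}
\label{sect:scheme}

We now give a scheme that meets this bound. Its guarantees hold for each message separately, and it uses only one side of the promise.

\begin{theorem}
\label{thm:scheme}
Let $0<s<s^*$ and $0<\delta<1$. There is a constant $c$, depending only on $s$, $\delta$ and the source, with the following property. For all $N$ and $\Delta\ge0$ there is a one-way protocol on $[N]$ such that, whenever $0<P(m)\le2^\Delta Q(m)$, the message $m$ is decoded incorrectly with probability at most $\delta$ and
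\[
|\Pi|\le\frac1s\Bigl(\log\frac1{P(m)}+\Delta\Bigr)+c .
\]
The encoder's strategy depends only on $m$ and $P(m)$.
\end{theorem}

Together, Theorems \ref{thm:converse} and \ref{thm:scheme} yield our main result.

\begin{theorem}
\label{thm:main}
Fix the source, $0<\delta<1$ and $\Delta_0>0$. As $R+\Delta\to\infty$ with $R\ge7$ and $\Delta\ge\Delta_0$, both $\ell_\eta(R,\Delta,\delta)$ and $\ell_0^\tau(R,\Delta,\delta)$ equal
\[
\bigl(1-\delta+o(1)\bigr)\,\frac{R+\Delta}{s^*},
\]
uniformly in $\eta>0$ and $\tau>0$.
\end{theorem}

The scheme is as follows. Put $\zeta=\delta/2$. Choose $U$ with $U-X-Y$ and $I(U;Y)>sI(U;X)$. Then choose $\gamma>0$ so small that
\begin{equation}
\label{eq:rates}
I_X=I(U;X)+\gamma\quad\text{and}\quad I_Y=I(U;Y)-\gamma
\qquad\text{satisfy}\qquad I_Y\ge s(I_X+\gamma).
\end{equation}
For $\bu\in\mathcal{U}^n$ define
\[
\mathcal{B}(\bu)=\bigl\{\by\in\mathcal{Y}^n: P_{Y|U}^n(\by|\bu)\ge2^{nI_Y}P_Y^n(\by)\bigr\}.
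\]
Summing the defining inequality over $\by$ shows that
\begin{equation}
\label{eq:false}
P_Y^n(\mathcal{B}(\bu))\le2^{-nI_Y}.
\end{equation}
For each $n\ge n_0$ the terminals agree on a codebook $\mathcal{C}_n\subset\mathcal{U}^n$ and a quantizer $f_n:\mathcal{X}^n\to\mathcal{C}_n$, supplied by Lemma \ref{lem:cover} below. We enlarge $n_0$ so that $2\log n+2\le\gamma n$ for all $n\ge n_0$. The samples are divided into $N$ long disjoint blocks, one for each message. Let $(\bX_m^n,\bY_m^n)$ denote the first $n$ samples in the block of message $m$.

\emph{Encoder:} Given $(P,m)$, the encoder sets
\[
k=\min\Bigl(\log\frac1{P(m)}+\Delta,\ \log N\Bigr),
\qquad
n=\max\Bigl(n_0,\ \Bigl\lceil\frac{k+\log(1/\zeta)}{I_Y}\Bigr\rceil\Bigr).
\]
It sends $n$ in a prefix code of length at most $2\log n+1$, followed by the index of $\bu=f_n(\bX_m^n)$ in $\mathcal{C}_n$. Since $k\le\log N$, finitely many samples and transcripts suffice.

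\emph{Decoder:} Among the messages $m'$ with $\bY_{m'}^n\in\mathcal{B}(\bu)$, the decoder outputs one that maximizes $Q(m')$. If there is none, its output is arbitrary.

\subsection{Analysis}

The following lemma is the direct part of testing against independence \cite{ac86}, in the form that we need.

\begin{lemma}
\label{lem:cover}
There is an $n_0$ such that for every $n\ge n_0$ there are a codebook $\mathcal{C}_n$ of at most $2^{\lceil nI_X\rceil}$ words and a map $f_n:\mathcal{X}^n\to\mathcal{C}_n$ with
\[
\PP\bigl(Y^n\notin\mathcal{B}(f_n(X^n))\bigr)\le\zeta .
\]
\end{lemma}
\begin{IEEEproof}
Let $(U^n,X^n,Y^n)$ be i.i.d.\ copies of $(U,X,Y)$, and put $e(\bu,\bx)=\PP(Y^n\notin\mathcal{B}(\bu)\,|\,X^n=\bx)$. By the Markov property and the law of large numbers,
\[
\E\,e(U^n,X^n)=\PP\bigl(Y^n\notin\mathcal{B}(U^n)\bigr)\to0 .
\]
Let $\mathcal{G}(\bx)$ be the set of $\bu$ such that
\[
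e(\bu,\bx)\le\zeta/2\qquad\text{and}\qquad P^n_{U|X}(\bu|\bx)\le2^{n(I_X-\gamma/2)}P_U^n(\bu).
\]
Put $w(\bx)=P^n_{U|X}(\mathcal{G}(\bx)|\bx)$. Markov's inequality and the law of large numbers give $\E\,w(X^n)\to1$. Moreover, $P_U^n(\mathcal{G}(\bx))\ge2^{-n(I_X-\gamma/2)}w(\bx)$.

Draw $2^{\lceil nI_X\rceil}$ codewords independently from $P_U^n$. The probability that none lies in $\mathcal{G}(X^n)$ is at most $\E\exp(-2^{n\gamma/2}w(X^n))$, which tends to zero. For large $n$ we may therefore fix a codebook for which this probability is at most $\zeta/2$. Let $f_n(\bx)$ be a codeword in $\mathcal{G}(\bx)$ whenever there is one. The probability in the statement is then at most $\zeta/2+\zeta/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:scheme}]
An error requires either that $\bY_m^n\notin\mathcal{B}(\bu)$, or that $\bY_{m'}^n\in\mathcal{B}(\bu)$ for some $m'\ne m$ with $Q(m')\ge Q(m)$. The first event has probability at most $\zeta$ by Lemma \ref{lem:cover}. The number of competitors $m'$ is at most $\min(1/Q(m),N)\le2^k$. For each of them $\bY_{m'}^n$ is independent of $\bu$, because the blocks are disjoint. By \eqref{eq:false}, the second event has probability at most $2^{k-nI_Y}\le\zeta$. The total is at most $\delta$.

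By \eqref{eq:rates} and the choice of $n_0$,
\[
|\Pi|\le nI_X+2\log n+2\le n(I_X+\gamma)\le\frac{nI_Y}{s}
\le\frac{k+\log(1/\zeta)+(n_0+1)I_Y}{s},
\]
which is a bound of the required form.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
The lower bound is Theorem \ref{thm:converse}. For the upper bound, fix $0<s<s^*$ and $0<\delta'<\delta$. The encoder first sends one bit, announcing that it gives up, which it does with probability $\delta-\delta'$, or that it continues. If it continues, it runs the scheme of Theorem \ref{thm:scheme} with error $\delta'$. This protocol is $\tau$-local for every $\tau$. For every $\eta$ it has error $\delta$ and length
\[
1+(1-\delta+\delta')\Bigl(\frac{R+\Delta}{s}+c\Bigr).
\]
Let $R+\Delta\to\infty$, and then let $s\uparrow s^*$ and $\delta'\downarrow0$.
\end{IEEEproof}

\subsection{Examples}

For the binary source, Property \ref{prop:binary} shows that the optimal factor at small error is $1/\rho^2$. It also shows that this is strictly smaller than the factor in \eqref{eq:cgms} for every $0<\rho<1$. Some values are listed below. As $\rho\to0$, the ratio of the two factors tends to $2\ln2$.
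\[
\begin{array}{c|cccc}
\rho & 0.1 & 0.5 & 0.8 & 0.98\\ \hline
1/\bigl(1-h(\frac{1-\rho}{2})\bigr) & 138.4 & 5.30 & 1.88 & 1.088\\
1/\rho^2 & 100 & 4 & 1.56 & 1.041
\end{array}
\]
In our notation the scheme of \cite{cgms} corresponds to $U=X$, since it sends the dictionary word itself. The optimum is approached at the other extreme, by a very coarse description of a very long word.

For a second example, let $Y$ equal $X$ with probability $1-e$ and an erasure symbol otherwise, independently of $X$. Then $I(U;Y)=(1-e)I(U;X)$ for every $U$. The optimal factor is $1/(1-e)$, and every test channel with $I(U;X)>0$ attains it.

\emph{Note 1:} If $\Delta=0$ then $P=Q$, and Huffman coding needs no randomness and has factor one. By \eqref{eq:converse}, the full factor $1/s^*$ is already required when $\Delta=2^{-o(R)}$. Thus even a vanishing disagreement between the priors incurs the entire overhead.

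\emph{Note 2:} The converse concerns lengths that are uniform in $N$, and the $N$ supplied by Ramsey's theorem is enormous. Some condition on $N$ is unavoidable, since the terminals can replace common randomness by a seed sent in the clear, at a cost that grows with $N$ \cite{hs}.

\section{Optimal Lengths for Interactive Protocols}
\label{sect:inter}

One might hope to avoid the overhead by letting the decoder speak, for instance to describe part of its prior. For the binary source this gains nothing to first order.

\begin{theorem}
\label{thm:inter}
For the binary source with correlation $\rho$, Theorems \ref{thm:converse} and \ref{thm:main} remain true, with $s^*=\rho^2$, when the infima defining $\ell_\eta$ and $\ell_0^\tau$ range over protocols with any number of rounds.
\end{theorem}

We use an inequality of Hadar, Liu, Polyanskiy and Shayevitz \cite{hlps}, which rests on the symmetric strong data processing inequality of Liu, Cuff and Verd\'u \cite{lcv}. It states that for any finite number of samples of this source, and any interactive protocol with private randomness,
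\begin{equation}
\label{eq:hlps}
D(P_{\Pi\bY}\|P^0_{\Pi\bY})\le\rho^2\,I(\Pi;\bX,\bY).
\end{equation}
The mutual information is computed under the correlated source. The inequality is written in \cite{hlps} with $\bX$ on the left side, and the roles of the two terminals are symmetric.

\begin{IEEEproof}[Proof of Theorem \ref{thm:inter}]
By \eqref{eq:hlps} and \eqref{eq:kraft}, every protocol is $\rho^2$-contracting. Lemma \ref{lem:window} was proved for arbitrary contracting protocols. The two reductions in the proof of Theorem \ref{thm:converse} change only the inputs and leave the protocol tree as it is. Hence \eqref{eq:converse} holds with $s^*=\rho^2$. The upper bound is attained by the one-way scheme.
\end{IEEEproof}

\section{Connection to Deterministic Compression}
\label{sect:det}

Theorem \ref{thm:scheme} applies when $\eta=0$, so it improves \eqref{eq:cgms} in exactly the model of \cite{cgms}. For $\eta=0$, however, our converse covers only local encoders, and the value of $\ell_0$ remains undetermined. An unrestricted encoder can read the arbitrarily light tail of $P$, and the exact promise makes that tail informative about $Q$. Our coloring does not control this information.

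This gap is tied to a known open problem. A deterministic protocol is a valid protocol for every source. Suppose that \eqref{eq:converse} also bounded $\ell_0$, and take $R=40$, $\Delta=1$, $\delta=1/3$ and the binary source with $\rho\to0$. The bound would tend to infinity. It would follow that no deterministic scheme has length bounded in terms of $H(P)$ and $\Delta$ alone, which would answer the main question of Haramaty and Sudan \cite{hs} in the negative. Theorem \ref{thm:converse} shows that any scheme beating the factor $1/s^*$ must rely on the exactness of the promise, and must examine messages whose probability tends to zero as $N$ grows.

\appendices
\section{Proof of Lemma \ref{lem:priors}}

For $i\in\mathbb{Z}_M$ let $\|i\|$ be the cyclic distance from $i$ to $0$. For $\sigma\ge1$ define
\[
g_\sigma(i)=\frac{2^{-\|i\|/\sigma}}{Z_\sigma},\qquad Z_\sigma=\sum_{i\in\mathbb{Z}_M}2^{-\|i\|/\sigma}.
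\]
The triangle inequality gives, for $t\ge0$,
\begin{equation}
\label{eq:shift}
2^{-t/\sigma}g_\sigma(i)\le g_\sigma(i-t)\le2^{t/\sigma}g_\sigma(i).
\end{equation}
Put $a=(\ln2)/\sigma$. As $M\to\infty$, summing geometric series shows that $Z_\sigma$ tends to $\coth(a/2)$, which lies between $2/a$ and $1+2/a$. Likewise, the mean of $\|i\|$ under $g_\sigma$ tends to $1/\sinh a<2\sigma$. So for all sufficiently large $M$,
\begin{equation}
\label{eq:geom}
2\sigma\le Z_\sigma\le4\sigma
\qquad\text{and}\qquad
H(g_\sigma)=\log Z_\sigma+\frac{\E\|i\|}{\sigma}\le\log\sigma+4 .
\end{equation}
Set $\sigma=2^{R-6}$. We first arrange properties 1 and 2.

\emph{Case 1: $\Delta<3$.} Take $p=q=g_\sigma$. Property 1 follows from \eqref{eq:geom}. Since $L-1<\Delta\,2^{R+\Delta-9}\le\Delta\sigma$, property 2 follows from \eqref{eq:shift}.

\emph{Case 2: $\Delta\ge3$.} Put $\lambda=2^{\Delta-2}\sigma$ and $\theta=2^{1-\Delta}$, and take
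\[
p=(1-\theta)g_\sigma+\theta g_\lambda,\qquad q=g_\lambda .
\]
Let $M$ be large enough that \eqref{eq:geom} holds for both $\sigma$ and $\lambda$. The entropy of a mixture of two distributions exceeds the average of their entropies by at most one bit, so
\[
H(p)\le1+\log\sigma+4+\theta(\Delta-2)\le\log\sigma+6=R .
\]
Since $\lambda\ge\sigma$, we have $g_\sigma\le(Z_\lambda/Z_\sigma)g_\lambda\le(2\lambda/\sigma)g_\lambda=2^{\Delta-1}g_\lambda$. Therefore
\[
2^{1-\Delta}g_\lambda\le p\le2^{\Delta-1}g_\lambda .
\]
Also $L-1<2^{R+\Delta-9}\le\lambda$. By \eqref{eq:shift}, a shift by $t<L$ changes $g_\lambda$ by a factor of at most two, which gives property 2.

It remains to arrange property 3. Let $\nu=\sigma$ in Case 1 and $\nu=\lambda$ in Case 2. The normalizing constants are at least one, so the mass of $p$ on $\{i:\|i\|>B\}$ is at most $2\sum_{r>B}2^{-r/\nu}$, whatever the value of $M$. Choose an integer $B$ that makes this less than $\beta$. Then choose $M\ge2B+L$ large enough for \eqref{eq:geom}. Translating both $p$ and $q$ by $B$ preserves properties 1 and 2, and gives property 3 with $K=2B+1$. \hfill\IEEEQED

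\begin{thebibliography}{99}

\bibitem{jkks} B.~Juba, A.~T. Kalai, S.~Khanna, and M.~Sudan, ``Compression without a common prior: An information-theoretic justification for ambiguity in language,'' in \emph{Proc. Innovations in Computer Science}, 2011, pp.~79--86.

\bibitem{bj} M.~Braverman and B.~Juba, ``The price of uncertain priors in source coding,'' arXiv:1811.08976.

\bibitem{hs} E.~Haramaty and M.~Sudan, ``Deterministic compression with uncertain priors,'' \emph{Algorithmica}, vol.~76, 2016. arXiv:1211.5718.

\bibitem{golowich} N.~Golowich, ``Coloring chains for compression with uncertain priors,'' arXiv:1707.03132.

\bibitem{cgms} C.~L. Canonne, V.~Guruswami, R.~Meka, and M.~Sudan, ``Communication with imperfectly shared randomness,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017. arXiv:1411.3603.

\bibitem{ag} R.~Ahlswede and P.~G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol.~4, pp.~925--939, 1976.

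\bibitem{agkn} V.~Anantharam, A.~Gohari, S.~Kamath, and C.~Nair, ``On maximal correlation, hypercontractivity, and the data processing inequality studied by Erkip and Cover,'' arXiv:1304.6133.

\bibitem{ac86} R.~Ahlswede and I.~Csisz\'ar, ``Hypothesis testing with communication constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, pp.~533--542, 1986.

\bibitem{linial} N.~Linial, ``Locality in distributed graph algorithms,'' \emph{SIAM J. Comput.}, vol.~21, pp.~193--201, 1992.

\bibitem{almm} N.~Alon, R.~Livni, M.~Malliaris, and S.~Moran, ``Private PAC learning implies finite Littlestone dimension,'' in \emph{Proc. ACM Symp. Theory of Computing}, 2019.

\bibitem{ac98} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part II: CR capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~225--240, 1998.

\bibitem{gr} V.~Guruswami and J.~Radhakrishnan, ``Tight bounds for communication-assisted agreement distillation,'' in \emph{Proc. Conf. Computational Complexity}, 2016.

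\bibitem{lcv} J.~Liu, P.~Cuff, and S.~Verd\'u, ``Secret key generation with limited interaction,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{hlps} U.~Hadar, J.~Liu, Y.~Polyanskiy, and O.~Shayevitz, ``Communication complexity of estimating correlations,'' in \emph{Proc. ACM Symp. Theory of Computing}, 2019. arXiv:1901.09100.

\bibitem{ramsey} F.~P. Ramsey, ``On a problem of formal logic,'' \emph{Proc. London Math. Soc.}, vol.~30, pp.~264--286, 1930.

\end{thebibliography}

\end{document}
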